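\documentclass{elsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\lc}{l.c.}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\begin{frontmatter}
\title{Locally compact quantum groups\\ with prescribed injective factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the pairs of injective factors with separable predual which occur as the algebra $M$ and the dual algebra $\hat{M}$ of a locally compact quantum group: apart from $(\CC,\CC)$, they are exactly the pairs of infinite injective factors. In particular the types of $M$ and $\hat{M}$ can be chosen independently among $\mathrm{I}_{\infty}$, $\mathrm{II}_{\infty}$ and $\mathrm{III}_{\lambda}$, $\lambda\in[0,1]$, which answers a question of Fima. We also show that any two ergodic flows are the flows of weights of $M$ and $\hat{M}$ for a locally compact quantum group whose two algebras are non-injective factors.
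\end{abstract}
\begin{keyword}
Quantum groups \sep Injective factors \sep Bicrossed product \sep Flow of weights
\end{keyword}
\end{frontmatter}

\section{Introduction}

A locally compact (\lc) quantum group $(M,\Delta)$ in the sense of Kustermans and Vaes \cite{KV1,KV2} comes with two von Neumann algebras, $M$ and the dual algebra $\hat{M}$. For a group or the dual of a group, one of them is commutative. At the other extreme both are factors, and Fima \cite{Fima} asked which pairs of types are then possible. He excluded the finite factors. To the known examples of type $(\mathrm{I}_{\infty},\mathrm{I}_{\infty})$ (see \cite{BSV}) he added examples of type $(\mathrm{I}_{\infty},\mathrm{II}_{\infty})$, $(\mathrm{II}_{\infty},\mathrm{II}_{\infty})$ and $(\mathrm{III}_{\lambda},\mathrm{III}_{\lambda})$. All his factors are ITPFI, and in each of his examples $M$ and $\hat{M}$ have the same flow of weights. Later, Krajczok and So{\l}tan \cite{KS} realized the injective factors of type $\mathrm{III}_{\lambda}$, $0<\lambda\leq 1$, and uncountably many factors of type $\mathrm{III}_{0}$, as algebras of compact quantum groups; there the dual algebra is never a factor. To our knowledge it has remained open whether a pair such as $(\mathrm{I}_{\infty},\mathrm{III}_{1})$ occurs, and even whether every injective factor of type $\mathrm{III}_{0}$ is the algebra of some \lc{} quantum group.

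We solve Fima's problem, and for injective factors we solve it up to isomorphism: \emph{for any two infinite injective factors $N_{1}$, $N_{2}$ with separable predual there is a \lc{} quantum group with $M\simeq N_{1}$ and $\hat{M}\simeq N_{2}$} (Theorem \ref{main}). This covers the injective factors which are not ITPFI (see \cite{CW}). We also realize every pair of ergodic flows by a pair of non-injective factors (Corollary \ref{flows}). We do not classify the non-injective pairs up to isomorphism.

The main step is to make $M$ a type $\mathrm{I}$ factor and $\hat{M}$ an arbitrary injective factor of type $\mathrm{III}$. We use bicrossed products inside the $ax+b$ group of a ring of adelic type, and we borrow two ideas. From \cite{BSV} we take the use of sparse sets of primes, for which almost every element of the ring is invertible. From \cite{Fima} we take the choice of the second subgroup as the stabilizer of a point lying outside the ring. To get past infinite tensor products we twist the multiplication by permutations of the coordinates, in the way Dickson \cite{Di} twisted finite fields into near-fields. The twist has no effect on $M$. On the dual side it produces a real cocycle on the hyperfinite measure preserving equivalence relation, and we show that every cohomology class can be reached.

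Section 2 collects what we need on bicrossed products and flows of weights. In Section 3 we put real cocycles in a normal form involving prime numbers. Section 4 contains the construction and the classification theorem, and Section 5 the non-injective examples.

\section{Preliminaries}

Throughout, von Neumann algebras have separable predual, \lc{} groups are second countable and $\NN=\{1,2,\ldots\}$. We write $\cB=\cB(l^{2}(\NN))$, we denote by $\cL(H)$ the von Neumann algebra of a \lc{} group $H$ and by $\one_{E}$ the characteristic function of a set $E$.

\paragraph{Locally compact quantum groups}

We refer to \cite{KV1,KV2} for the general theory. We say that a \lc{} quantum group $(M,\Delta)$ \emph{realizes} the pair $(N_{1},N_{2})$ if $M\simeq N_{1}$ and $\hat{M}\simeq N_{2}$. Its dual then realizes $(N_{2},N_{1})$. If two \lc{} quantum groups realize $(N_{1},N_{2})$ and $(N_{1}',N_{2}')$, their tensor product realizes $(N_{1}\otimes N_{1}',N_{2}\otimes N_{2}')$. We use two results of \cite[Sections 3 and 4]{Fima}.
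\begin{itemize}
\item[(Q1)] If $M$ is a finite factor, then $(M,\Delta)$ is compact. In that case $\hat{M}$ has a one-dimensional direct summand, so $\hat{M}$ is a factor only if $M=\hat{M}=\CC$.
\item[(Q2)] The pair $(\cB,\cB\otimes\mathcal{R})$ is realized, where $\mathcal{R}$ is the hyperfinite $\mathrm{II}_{1}$ factor.
\end{itemize}

\paragraph{Bicrossed product}

Two closed subgroups $G_{1}$, $G_{2}$ of a \lc{} group $G$ are \emph{matched} if $G_{1}\cap G_{2}=\{e\}$ and $G_{1}G_{2}$ (equivalently $G_{2}G_{1}$) is conull in $G$. By \cite{VV} and \cite[Section 3]{BSV}, the map $g\mapsto gG_{2}$ is then a measure class isomorphism of $G_{1}$ onto a conull subset of $G/G_{2}$, and there is a \lc{} quantum group, the \emph{bicrossed product}, with
\begin{equation}\label{bicrossed}
M\simeq G_{1}\ltimes L^{\infty}(G/G_{1}),\qquad
\hat{M}\simeq G_{2}\ltimes L^{\infty}(G/G_{2}).
\end{equation}
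For instance, the stabilizers of $0$ and $1$ in the $ax+b$ group of $\QQ_{p}$ are matched, and this example of Baaj and Skandalis realizes $(\cB,\cB)$.

\paragraph{Flow of weights and injective factors}

Let a unimodular \lc{} group $H$ act on a standard $\sigma$-finite measure space $(X,\mu)$, in a nonsingular and essentially free way. The \emph{Maharam extension} is the action of $H$ on $X\times\RR$ given by
\begin{displaymath}
h(x,s)=(hx,s+\omega(h,x)),\qquad\omega(h,x)=\log\frac{d(\mu\circ h)}{d\mu}(x).
\end{displaymath}
It preserves the measure $e^{-s}d\mu\,ds$. The following facts are classical.
\begin{itemize}
\item[(F1)] The center of $H\ltimes L^{\infty}(X)$ is $L^{\infty}(X)^{H}$, and its flow of weights is the action of $\RR$ on $L^{\infty}(X\times\RR)^{H}$ by translation of the second variable \cite{CT,Sau}. If $H$ is amenable, $H\ltimes L^{\infty}(X)$ is injective \cite{Co}.
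\item[(F2)] The infinite semifinite injective factors are $\cB$ and $\cB\otimes\mathcal{R}$. Every injective factor of type $\mathrm{III}$ is the crossed product of a free ergodic nonsingular action of $\ZZ$, and it is isomorphic to any injective factor with the same flow of weights. Every ergodic flow is the flow of weights of an infinite injective factor \cite{Co,Haa,Kr}.
\end{itemize}
We also use that an invariant element of $L^{\infty}$, for a nonsingular Borel action of a \lc{} group, has a Borel representative which is constant on every orbit \cite[Appendix B]{Zi}.

\section{Cocycles given by prime numbers}

Let $\Phi=(\ZZ/2\ZZ)^{\NN}$ with its Haar probability measure, and let $\Phi_{0}$ be the subgroup of finitely supported sequences. We write $\phi\sim\phi'$ if $\phi'-\phi\in\Phi_{0}$. This equivalence relation is ergodic. A \emph{cocycle} is a real Borel function $c$ on this relation such that $c(\phi,\phi'')=c(\phi,\phi')+c(\phi',\phi'')$ on a conull $\Phi_{0}$-invariant set. Let $Z(c)\subset L^{\infty}(\Phi\times\RR)$ be the algebra of the functions $f$ satisfying
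\begin{displaymath}
f(\phi',s+c(\phi,\phi'))=f(\phi,s)\qquad\text{for }\phi\sim\phi'.
\end{displaymath}
The \emph{flow of $c$} is the translation action of $\RR$ on $Z(c)$. Two cocycles are \emph{cohomologous} if their difference has the form $u(\phi')-u(\phi)$ with $u$ measurable. Their flows are then conjugate through $(\phi,s)\mapsto(\phi,s-u(\phi))$. The same definitions apply to any countable nonsingular equivalence relation.

The first lemma is well known (compare \cite{AEG}); we include a short proof.

\begin{lem}\label{range}
The flow of weights of an injective factor $N$ of type $\mathrm{III}$ is the flow of a cocycle on $\Phi$.
\end{lem}

\begin{pf}
By (F2), $N\simeq\ZZ\ltimes L^{\infty}(Y)$ for a free ergodic action, with logarithmic Radon--Nikodym cocycle $\omega$. Take also a free action of $\ZZ$ on a space $Y'$, with cocycle $\omega'$, whose Maharam extension is ergodic (an action of type $\mathrm{III}_{1}$). Let $\ZZ^{2}$ act on $Y\times Y'\times\RR$ by
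\begin{displaymath}
(m,n)(y,y',r)=(my,ny',r+\omega(m,y)+\omega'(n,y')).
\end{displaymath}
This action is free and preserves a $\sigma$-finite nonatomic measure. Its orbit relation carries the cocycle $c$ which takes the value $\omega(m,y)$ on the above move. A function invariant under $\{0\}\times\ZZ$ does not depend on $(y',r)$. Hence the action is ergodic, and $Z(c)$ is the algebra of invariant functions of the Maharam extension of $Y$. By (F1), the flow of $c$ is the flow of weights of $N$.

Restrict the relation and $c$ to a subset of finite positive measure. This subset meets almost every orbit, so the flow does not change. The restricted relation is ergodic, hyperfinite and preserves a finite measure, so it is isomorphic to $\sim$ by Dye's theorem (see \cite{CFW,Dye}).\qed
\end{pf}

A sequence $(\Phi_{k},p_{k})_{k\in\NN}$ of open subgroups $\Phi_{k}\subset\Phi$ and of prime numbers $p_{k}$ will be called \emph{admissible} if
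\begin{itemize}
\item[(A1)] each element of $\Phi_{0}$ lies in all but finitely many $\Phi_{k}$,
\item[(A2)] $\sum_{k}[\Phi:\Phi_{k}]\,p_{k}^{-1}<\infty$.
\end{itemize}
The \emph{associated cocycle} is
\begin{equation}\label{cocycle}
c(\phi,\phi')=\sum_{k}\left(\one_{\Phi_{k}}(\phi)-\one_{\Phi_{k}}(\phi')\right)\log p_{k}.
\end{equation}
The sum is finite for $\phi\sim\phi'$, by (A1).

\begin{prop}\label{normal}
Every cocycle on $\Phi$ is cohomologous to the cocycle associated with an admissible sequence.
\end{prop}

\begin{pf}
Let $c$ be a cocycle. Let $r_{n}:\Phi\to\Phi$ replace the first $n$ coordinates by $0$, with $r_{0}$ the identity, and put $g_{n}(\phi)=c(r_{n}\phi,r_{n-1}\phi)$. The function $g_{n}$ depends only on the coordinates of index at least $n$, and $c(r_{n}\phi,\phi)=\sum_{j\leq n}g_{j}(\phi)$. If $\phi\sim\phi'$, then $r_{n}\phi=r_{n}\phi'$ for large $n$, so
\begin{equation}\label{telescope}
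c(\phi,\phi')=\sum_{n}\left(g_{n}(\phi')-g_{n}(\phi)\right).
\end{equation}
For $b_{n}\geq 2n$, let $\pi_{n}$ be the projection of $\Phi$ onto $D_{n}=(\ZZ/2\ZZ)^{\{n,\ldots,b_{n}\}}$. Choose $b_{n}$ and $f_{n}:D_{n}\to\RR$ so that $|g_{n}-f_{n}\circ\pi_{n}|<2^{-n}$ outside a set of measure at most $2^{-n}$.

The ratio of consecutive primes tends to $1$. So, if the constant $C_{n}$ is large enough, there is for every $t\in D_{n}-\{0\}$ a prime $p_{n,t}$ with
\begin{displaymath}
\left|C_{n}-\log p_{n,t}-f_{n}(t)\right|<2^{-n}\qquad\text{and}\qquad p_{n,t}\geq 2^{n}|D_{n}|^{2}.
\end{displaymath}
Put $\Phi_{n,t}=\pi_{n}^{-1}(\{0,t\})$. The family $(\Phi_{n,t},p_{n,t})$ satisfies (A1), because an element of $\Phi_{0}$ is in $\ker\pi_{n}$ for large $n$. It satisfies (A2), because $\sum_{t}[\Phi:\Phi_{n,t}]\,p_{n,t}^{-1}\leq 2^{-n}$. Define
\begin{displaymath}
u_{n}=C_{n}-\sum_{t\neq 0}(\log p_{n,t})\one_{\Phi_{n,t}}.
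\end{displaymath}
The associated cocycle is $c'(\phi,\phi')=\sum_{n}(u_{n}(\phi')-u_{n}(\phi))$. If $\pi_{n}(\phi)=t\neq 0$, then $u_{n}(\phi)=C_{n}-\log p_{n,t}$. Since $\ker\pi_{n}$ has measure at most $2^{-n}$, we get $|g_{n}-u_{n}|<2^{1-n}$ outside a set of measure at most $2^{1-n}$. By the Borel--Cantelli lemma, $u=\sum_{n}(g_{n}-u_{n})$ converges almost everywhere. Now (\ref{telescope}) gives $c(\phi,\phi')-c'(\phi,\phi')=u(\phi')-u(\phi)$.\qed
\end{pf}

\section{Examples}

Fix an admissible sequence $(\Phi_{k},p_{k})$, with associated cocycle $c$, and odd primes $q_{n}$, $n\in\NN$, with $\sum_{n}q_{n}^{-1}<\infty$. Consider the countable set
\begin{displaymath}
I=\NN\sqcup\bigsqcup_{k}\Phi/\Phi_{k}.
\end{displaymath}
Put $p(n)=q_{n}$ for $n\in\NN$ and $p(i)=p_{k}$ for $i\in\Phi/\Phi_{k}$. Let $\Phi$ act on $I$, trivially on $\NN$ and by translation on each $\Phi/\Phi_{k}$; we write $(\phi,i)\mapsto\phi i$. The orbits are finite, the stabilizers are open and $p(\phi i)=p(i)$. Conditions (A1) and (A2) give
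\begin{equation}\label{two}
\begin{array}{l}
\text{each element of $\Phi_{0}$ moves only finitely many points of $I$,}\\[2pt]
\sum_{i\in I}p(i)^{-1}<\infty.
\end{array}
\end{equation}
Form the restricted direct products
\begin{displaymath}
\cA={\prod_{i\in I}}'\left(\QQ_{p(i)},\ZZ_{p(i)}\right),\qquad
\cA^{*}={\prod_{i\in I}}'\left(\QQ_{p(i)}^{*},\ZZ_{p(i)}^{*}\right),
\end{displaymath}
with their usual \lc{} topologies, and the full products $\bar{\cA}=\prod_{i}\QQ_{p(i)}$ and $\bar{\cA}^{*}=\prod_{i}\QQ_{p(i)}^{*}$. The group $\Phi$ acts continuously on all four by $(\phi\cdot x)_{i}=x_{\phi i}$. We write $|x_{i}|$ for the $p(i)$-adic absolute value, and $|a|=\prod_{i}|a_{i}|$ for $a\in\cA^{*}$.

For an odd prime $q$, let $\varepsilon_{q}:\QQ_{q}^{*}\to\ZZ/2\ZZ$ be the homomorphism which vanishes at $q$ and is the quadratic residue character on $\ZZ_{q}^{*}$. It vanishes on $1+q\ZZ_{q}$. Define
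\begin{displaymath}
\sigma:\bar{\cA}^{*}\to\Phi,\qquad\sigma(a)=\left(\varepsilon_{q_{n}}(a_{n})\right)_{n\in\NN}.
\end{displaymath}
This is a continuous homomorphism, $\sigma(\cA^{*})=\Phi$ and $\sigma(\phi\cdot a)=\sigma(a)$. The twisted product is
\begin{displaymath}
a\circ x=a\,(\sigma(a)\cdot x)\qquad\text{for }a\in\bar{\cA}^{*},\ x\in\bar{\cA}.
\end{displaymath}
It is additive in $x$. For $a,b\in\bar{\cA}^{*}$ we have $\sigma(a\circ b)=\sigma(a)+\sigma(b)$, hence $(a\circ b)\circ x=a\circ(b\circ x)$. So $(\bar{\cA}^{*},\circ)$ is a group, in which the inverse of $a$ is $\sigma(a)\cdot a^{-1}$. Its subgroup $L=(\cA^{*},\circ)$ is a \lc{} group for the topology of $\cA^{*}$, and the Haar measure $da$ of $\cA^{*}$ is a left Haar measure of $L$. We put
\begin{displaymath}
G=L\ltimes\cA,
\end{displaymath}
and we let $(a,b)\in G$ act on $\bar{\cA}$ by $x\mapsto a\circ x+b$.

Let $S\subset I$ consist of $\NN$ and of the zero coset in each $\Phi/\Phi_{k}$. Define $\xi\in\bar{\cA}^{*}$ by
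\begin{displaymath}
\xi_{i}=p(i)^{-1}\quad\text{if }i\in S,\qquad\xi_{i}=1\quad\text{if }i\notin S.
\end{displaymath}
Let $G_{1}$ and $G_{2}$ be the stabilizers of $0$ and of $\xi$ in $G$. Thus $G_{1}=L$ and
\begin{displaymath}
G_{2}=\left\{(h,\xi-h\circ\xi)\,|\,h\in\cA^{*},\ \xi-h\circ\xi\in\cA\right\}.
\end{displaymath}

\begin{lem}\label{matched}
The groups $G_{1}$ and $G_{2}$ are solvable, unimodular and matched.
\end{lem}

\begin{pf}
Both are closed, as $G$ acts continuously on $\bar{\cA}$. Both map injectively into $L$. So in each of them the kernel of $(a,b)\mapsto\sigma(a)$ is a closed normal abelian subgroup containing all squares. The modular function is trivial on such a subgroup, hence trivial everywhere. This proves the first two assertions.

Since $(\bar{\cA}^{*},\circ)$ is a group, $a\circ\xi=\xi$ forces $a=1$. So $G_{1}\cap G_{2}$ is trivial.

Take $b\in\cA$ and put $y=\xi-b$. We have $y_{i}/\xi_{i}\in 1+p(i)\ZZ_{p(i)}$ for all but finitely many $i\in S$. By (\ref{two}) and the Borel--Cantelli lemma, for almost every $b$ we have $y\in\bar{\cA}^{*}$ and $y_{i}\in\ZZ_{p(i)}^{*}$ for all but finitely many $i\notin S$. For such $b$, let $h\in\bar{\cA}^{*}$ be the solution of $h\circ\xi=y$. Then $\sigma(h)=\sigma(y/\xi)\in\Phi_{0}$. By (\ref{two}), $h_{i}=y_{i}/\xi_{i}$ for all but finitely many $i$. So $h\in\cA^{*}$ and $(h,b)\in G_{2}$. Consequently $G_{2}G_{1}$ contains $(a,b)$ for every $a\in L$, and is conull.\qed
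\end{pf}

Let $(M,\Delta)$ be the bicrossed product of $G_{1}$ and $G_{2}$. We can compute both of its algebras.

\begin{thm}\label{compute}
We have $M\simeq\cB$, and $\hat{M}$ is an injective factor whose flow of weights is the flow of the cocycle $(\ref{cocycle})$.
\end{thm}

\begin{pf}
The $G_{1}$-space $G/G_{1}$ is $\cA$, with the action $x\mapsto a\circ x$. By (\ref{two}) and the Borel--Cantelli lemma, $\cA^{*}$ is conull in $\cA$ for the additive Haar measure. It is the orbit of $1$, whose stabilizer is trivial. So (\ref{bicrossed}) gives $M\simeq L\ltimes L^{\infty}(L)\simeq\cB$.

To study $\hat{M}$, identify $G/G_{2}$ with the Borel set $X=G\xi-\xi\subset\bar{\cA}$ through $gG_{2}\mapsto g\xi-\xi$. An element $(h,b)\in G_{2}$ then acts on $X$ by $x\mapsto h\circ x$. As $L$ is unimodular, $da\,db$ is a right Haar measure on $G$, and left translation by $(h,b)$ multiplies it by $|h|$. As $G_{2}$ is unimodular, it induces a measure on $G/G_{2}$ with the same scaling property. The Maharam extension of the action of $G_{2}$ is therefore
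\begin{equation}\label{maharam}
(x,s)\mapsto(h\circ x,s+\log|h|).
\end{equation}
Since the pair is matched, the map
\begin{displaymath}
a\mapsto x(a)=a\circ\xi-\xi,\qquad x(a)_{i}=a_{i}\xi_{\sigma(a)i}-\xi_{i},
\end{displaymath}
is a measure class isomorphism of $\cA^{*}$ onto a conull subset of $X$.

Let $\Omega$ be the set of $a\in\cA^{*}$ such that $a_{i}\notin\{1,p(i),p(i)^{-1}\}$ for all $i$, and $a_{i}\notin 1+p(i)\ZZ_{p(i)}$ for all but finitely many $i$. It is conull, again by (\ref{two}) and the Borel--Cantelli lemma. For $a\in\Omega$ we have $x(a)\in\bar{\cA}^{*}$, so the stabilizer of $x(a)$ in $G_{2}$ is trivial. Thus the action is essentially free and (F1) applies; in particular $\hat{M}$ is injective.

For $\phi\in\Phi$ and $i\in I$ put
\begin{displaymath}
m_{i}(\phi)=\log\max\left(|\xi_{i}|,|\xi_{\phi i}|\right).
\end{displaymath}
This equals $\log p(i)$ if $i\in S\cup\phi S$, and $0$ otherwise. For $i\in\NN$ it does not depend on $\phi$. The set $S\cup\phi S$ has one point in $\Phi/\Phi_{k}$ if $\phi\in\Phi_{k}$, and two points otherwise. Hence
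\begin{equation}\label{count}
\sum_{i\in I}\left(m_{i}(\phi')-m_{i}(\phi)\right)=c(\phi,\phi')\qquad\text{for }\phi\sim\phi',
\end{equation}
and only finitely many terms are nonzero. If $a_{i}$ is a unit which is not congruent to $1$ modulo $p(i)$, then $\log|x(a)_{i}|=m_{i}(\sigma(a))$, whether or not $\xi_{\sigma(a)i}=\xi_{i}$. So, for $a\in\Omega$,
\begin{displaymath}
w(a)=\sum_{i\in I}\left(\log|x(a)_{i}|-m_{i}(\sigma(a))\right)
\end{displaymath}
is a finite sum. What we need about the orbits is contained in the next lemma.

\begin{lem}\label{orbits}
Let $a,a'\in\Omega$.
\begin{enumerate}
\item If $a$ and $a'$ differ in only finitely many coordinates, then $x(a)$ and $x(a')$ are in the same $G_{2}$-orbit.
\item If $(h,b)\in G_{2}$ maps $x(a)$ to $x(a')$, then $\sigma(a)\sim\sigma(a')$ and
\begin{displaymath}
\log|h|=w(a')-w(a)+c(\sigma(a),\sigma(a')).
\end{displaymath}
\end{enumerate}
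\end{lem}

\begin{pf}
Write $x=x(a)$ and $x'=x(a')$.

(1) We have $\sigma(a)\sim\sigma(a')$. So, by (\ref{two}), $x$ and $x'$ differ in only finitely many coordinates. Let $h\in\bar{\cA}^{*}$ be the solution of $h\circ x=x'$. Then $\sigma(h)=\sigma(x'/x)\in\Phi_{0}$, hence $h_{i}=1$ for all but finitely many $i$. It follows that $h\in\cA^{*}$ and that $\xi-h\circ\xi$ is finitely supported. Thus $(h,\xi-h\circ\xi)$ belongs to $G_{2}$, and it maps $x$ to $x'$.

(2) Consider the coordinates $n\in\NN$, which $\Phi$ does not move. From $\xi-h\circ\xi\in\cA$ we get $h_{n}\in 1+q_{n}\ZZ_{q_{n}}$ for large $n$, so $\sigma(h)\in\Phi_{0}$. From $x'=h\circ x$ we get $a_{n}'-1=h_{n}(a_{n}-1)$. So, for large $n$, the units $a_{n}$ and $a_{n}'$ are congruent modulo $q_{n}$, and $\sigma(a)\sim\sigma(a')$. Since $\sigma(h)$ permutes only finitely many coordinates and $x_{i}'=h_{i}x_{\sigma(h)i}$, we have
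\begin{displaymath}
\log|h|=\sum_{i\in I}\left(\log|x_{i}'|-\log|x_{i}|\right),
\end{displaymath}
a finite sum. The formula now follows from (\ref{count}) and the definition of $w$.\qed
\end{pf}

We return to the theorem. For $f\in L^{\infty}(\Phi\times\RR)$ define $\Theta f\in L^{\infty}(X\times\RR)$ by
\begin{displaymath}
(\Theta f)(x(a),s)=f(\sigma(a),s-w(a)),\qquad a\in\Omega.
\end{displaymath}
Since $\sigma:\cA^{*}\to\Phi$ is a continuous surjective homomorphism, $\Theta$ is a well defined injective normal $*$-homomorphism. It commutes with the translations of $\RR$. By (\ref{maharam}) and Lemma \ref{orbits}(2), it maps $Z(c)$ into $L^{\infty}(X\times\RR)^{G_{2}}$.

Conversely, let $F$ be a bounded Borel function on $X\times\RR$ which is constant on the orbits of (\ref{maharam}). Put $\tilde{F}(a,s)=F(x(a),s+w(a))$. Let $D\subset\cA^{*}$ be the subgroup of the elements with all but finitely many coordinates equal to $1$. By Lemma \ref{orbits}, for every $d\in D$ and almost every $(a,s)$,
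\begin{equation}\label{invariance}
\tilde{F}\left(da,s+c(\sigma(a),\sigma(da))\right)=\tilde{F}(a,s),
\end{equation}
where $da$ is the untwisted product. In particular $\tilde{F}$ is invariant under translation by $D\cap\ker\sigma$. This subgroup is dense in $\cA^{*}\cap\ker\sigma$, as one sees by truncating. By continuity of translations on $L^{\infty}(\cA^{*}\times\RR)$, the function $\tilde{F}$ is invariant under $\cA^{*}\cap\ker\sigma$. So $\tilde{F}(a,s)=f(\sigma(a),s)$ for some $f\in L^{\infty}(\Phi\times\RR)$. As $\sigma(D)=\Phi_{0}$, equation (\ref{invariance}) says that $f\in Z(c)$, and we have $F=\Theta f$.

Thus $\Theta$ is an $\RR$-equivariant isomorphism of $Z(c)$ onto $L^{\infty}(X\times\RR)^{G_{2}}$. Taking fixed points under $\RR$ gives $L^{\infty}(X)^{G_{2}}\simeq L^{\infty}(\Phi)^{\Phi_{0}}=\CC$. By (F1), $\hat{M}$ is a factor and its flow of weights is the flow of $c$.\qed
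\end{pf}

The classification follows.

\begin{thm}\label{main}
Let $N_{1}$ and $N_{2}$ be injective factors with separable predual. There is a \lc{} quantum group $(M,\Delta)$ with $M\simeq N_{1}$ and $\hat{M}\simeq N_{2}$ if and only if $N_{1}$ and $N_{2}$ are both infinite or both equal to $\CC$.
\end{thm}

\begin{pf}
The condition is necessary by (Q1), applied to the quantum group and to its dual. The trivial group realizes $(\CC,\CC)$.

We claim that $(\cB,N)$ is realized for every infinite injective factor $N$. If $N$ is semifinite, this follows from (F2), from the example after (\ref{bicrossed}) and from (Q2). If $N$ is of type $\mathrm{III}$, Lemma \ref{range} and Proposition \ref{normal} provide an admissible sequence such that the flow of the associated cocycle is the flow of weights of $N$. By Theorem \ref{compute} and (F2), the corresponding bicrossed product realizes $(\cB,N)$.

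Now let $N_{1}$ and $N_{2}$ be infinite. By the claim and by duality, $(N_{1},\cB)$ and $(\cB,N_{2})$ are realized. Hence so is $(N_{1}\otimes\cB,\cB\otimes N_{2})\simeq(N_{1},N_{2})$.\qed
\end{pf}

Together with (Q1), which holds for all factors, this settles the problem of \cite{Fima}.

\begin{cor}
There is a nontrivial \lc{} quantum group such that $M$ and $\hat{M}$ are factors of respective types $x_{1}$ and $x_{2}$ if and only if both $x_{1}$ and $x_{2}$ are among $\mathrm{I}_{\infty}$, $\mathrm{II}_{\infty}$ and $\mathrm{III}_{\lambda}$, $\lambda\in[0,1]$.
\end{cor}

\section{Non-injective examples}

Twisting by a nonamenable discrete group, in place of $\Phi$, leads to non-injective factors. For this we need a bijective $1$-cocycle on such a group, and we take it from a radical ring, as in \cite{Ru}.

Let $R$ be the localization of $\mathbb{F}_{2}[t]$ at the ideal $(t)$, and put
\begin{displaymath}
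\Lambda=tM_{2}(R),\qquad\Gamma=1+\Lambda\subset GL_{2}(R).
\end{displaymath}
The countable group $\Gamma$ is nonamenable. Indeed, it contains the upper and the lower unitriangular matrices with off-diagonal entry in $t\mathbb{F}_{2}[t]$. These two infinite groups generate their free product, by the ping-pong lemma applied to the degrees of the two entries of a vector in $\mathbb{F}_{2}[t]^{2}$.

In this section $I=\Gamma\times\Lambda\times\NN$, and $\Gamma$ acts on $I$ by left translation of the first component. For $i=(\gamma,v,n)$ put $\ell_{i}=\gamma v\in\Lambda$, and put $\theta_{i}=1/3$ if $n$ is even and $\theta_{i}=2/3$ if $n$ is odd. Let
\begin{displaymath}
\cA={\prod_{i\in I}}'(\QQ_{3},\ZZ_{3}),\quad
\cA^{*}={\prod_{i\in I}}'(\QQ_{3}^{*},\ZZ_{3}^{*}),\quad
\cK={\prod_{i\in I}}'(\QQ_{3}^{*},1+3\ZZ_{3}),
\end{displaymath}
with the actions $(\gamma\cdot x)_{i}=x_{\gamma^{-1}i}$. Writing $v_{3}$ for the $3$-adic valuation, define continuous homomorphisms $\lambda:\cK\to\Lambda$ and $\theta:\cA^{*}\to\QQ_{3}^{*}$ by
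\begin{displaymath}
\lambda(a)=\sum_{i}\varepsilon_{3}(a_{i})\ell_{i},\qquad\theta(a)=\prod_{i}\theta_{i}^{v_{3}(a_{i})}.
\end{displaymath}
We have $\lambda(\gamma\cdot a)=\gamma\lambda(a)$, $\theta(\gamma\cdot a)=\theta(a)$ and $|\theta(a)|=|a|^{-1}$. For $a\in\cK$ put $\tau(a)=1+\lambda(a)\in\Gamma$ and $a\circ x=a\,(\tau(a)\cdot x)$. Then
\begin{displaymath}
\tau(a\circ b)=1+\lambda(a)+\tau(a)\lambda(b)=\tau(a)\tau(b).
\end{displaymath}
So $L=(\cK,\circ)$ is a \lc{} group, in which the inverse of $a$ is $\tau(a)^{-1}\cdot a^{-1}$. It is unimodular, since $U=\prod_{i}(1+3\ZZ_{3})$ is a compact open normal subgroup. It acts on $V=\cA\times\QQ_{3}$ by the automorphisms
\begin{equation}\label{linear}
(x,y)\mapsto(a\circ x,\theta(a)y),
\end{equation}
which preserve the Haar measure.

Let $G=L\ltimes V$ and $G_{1}=L$, and let $\xi$ be the constant sequence $1/3$. The group $G$ acts transitively on $\xi+\cA$, an element $(a,b,y)$ acting by $z\mapsto a\circ z+b$. The stabilizer of $\xi$ is
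\begin{displaymath}
G_{2}=\left\{(a,\xi-a\xi,y)\,|\,a\in\cK,\ y\in\QQ_{3}\right\}\simeq L\ltimes\QQ_{3}.
\end{displaymath}
Clearly $G_{1}\cap G_{2}$ is trivial. Also $G_{2}G_{1}$ is the set of $(a,b,y)$ with $b_{i}\neq 1/3$ for all $i$, which is conull. So the pair is matched.

\begin{prop}\label{noninj}
The bicrossed product of this pair realizes $(Q,Q)$, where $Q$ is a non-injective factor of type $\mathrm{II}_{\infty}$.
\end{prop}

\begin{pf}
By (\ref{bicrossed}), $M$ is the crossed product $Q$ of the action (\ref{linear}), and
\begin{displaymath}
\hat{M}\simeq(L\ltimes\QQ_{3})\ltimes L^{\infty}(\xi+\cA)\simeq L\ltimes\left(L^{\infty}(\cA)\otimes\cL(\QQ_{3})\right).
\end{displaymath}
By Fourier transform, this is the crossed product of the action $(x,y)\mapsto(a\circ x,\theta(a)^{-1}y)$. The map $y\mapsto y^{-1}$ conjugates it to (\ref{linear}), so $\hat{M}\simeq Q$. Below we write $O=\prod_{i}\ZZ_{3}\subset\cA$.

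\emph{The action is essentially free.} Suppose that $a\circ x=x$ and that no coordinate of $x$ vanishes. If $\tau(a)=1$, then $a=1$. If $\tau(a)=\gamma\neq 1$, then $x_{(\gamma,0,n)}/x_{(1,0,n)}\in 1+3\ZZ_{3}$ for all large $n$. On each coset of $O$ these are, for large $n$, independent events with a common probability smaller than $1$. So $x$ lies in a null set which depends only on $\gamma$, and $\Gamma$ is countable.

\emph{The action is ergodic.} Let $F\in L^{\infty}(V)$ be invariant. The group $\cA^{*}$ acts continuously on $V$ by $(x,y)\mapsto(ax,\theta(a)y)$, and $F$ is invariant under its subgroup $\ker\lambda$. This subgroup is dense. Indeed, let $a$ have all but finitely many coordinates equal to $1$, and let $e_{n}$ have the coordinate $-1$ at $(1,\lambda(a),n)$ and $1$ elsewhere. Then $ae_{n}\in\ker\lambda$, and $e_{n}\to 1$ in $\cA^{*}$. So $F$ is invariant under $\cA^{*}$, and we may take it constant on the orbits.

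If $\theta_{i}=\theta_{j}$, exchanging two nonzero coordinates $x_{i}$ and $x_{j}$ amounts to multiplying $x$ by an element of $\ker\theta$. Apply the Hewitt--Savage zero-one law to each of the two infinite sets on which $i\mapsto\theta_{i}$ is constant. We obtain $F(x,y)=f(y)$ almost everywhere on $O\times\QQ_{3}$, for some function $f$. Multiplying $x_{i}$ by $3$ maps $O$ into $O$, so $f(\theta_{i}y)=f(y)$ almost everywhere. As $1/3$ and $2/3$ generate a dense subgroup of $\QQ_{3}^{*}$, the function $f$ is constant. Countably many translates of $O\times\QQ_{3}$ under $\cA^{*}$ cover $V$, so $F$ is constant.

By (F1), $Q$ is a factor. It is semifinite because $L$ is unimodular and preserves the measure, and it is infinite by (Q1).

\emph{The factor $Q$ is not injective.} Let $L'$ be the open subgroup of the $a\in L$ all of whose coordinates are units. It preserves the set $E=O\times\ZZ_{3}$, which has finite positive measure. Suppose that $Q$ is injective. Then so is $L'\ltimes L^{\infty}(V)$, which is the range of a conditional expectation, and so is its direct summand $L'\ltimes L^{\infty}(E)$. The invariant probability measure on $E$ gives a conditional expectation of the latter algebra onto $\cL(L')$, and $\cL(L'/U)$ is a direct summand of $\cL(L')$. Hence the discrete group $L'/U$ is amenable. But $\tau$ maps it onto $\Gamma$, a contradiction.\qed
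\end{pf}

\begin{cor}\label{flows}
Any two ergodic flows are the flows of weights of $M$ and $\hat{M}$ for a \lc{} quantum group such that $M$ and $\hat{M}$ are non-injective factors.
\end{cor}

\begin{pf}
By (F2), there are infinite injective factors $N_{1}$ and $N_{2}$ with these flows of weights. By Theorem \ref{main} and Proposition \ref{noninj}, the pair $(Q\otimes N_{1},Q\otimes N_{2})$ is realized. These factors are not injective, and tensoring with the semifinite factor $Q$ does not change the flow of weights.\qed
\end{pf}

\begin{rem}
Injectivity cannot simply be dropped from Theorem \ref{main}. As observed in \cite{KS}, the unitary antipode is an anti-automorphism of $M$, while some infinite factors have no anti-automorphism \cite{Co2}. We do not know whether every pair of infinite factors admitting involutive anti-automorphisms is realized.
\end{rem}

\begin{thebibliography}{99}

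\bibitem{AEG} S. Adams, G.A. Elliott, T. Giordano, Amenable actions of groups, Trans. Amer. Math. Soc. 344 (1994) 803--822.

\bibitem{BSV} S. Baaj, G. Skandalis, S. Vaes, Non-semi-regular quantum groups coming from number theory, Comm. Math. Phys. 235 (2003) 139--167.

\bibitem{Co2} A. Connes, A factor not anti-isomorphic to itself, Ann. of Math. 101 (1975) 536--554.

\bibitem{Co} A. Connes, Classification of injective factors, Ann. of Math. 104 (1976) 73--115.

\bibitem{CFW} A. Connes, J. Feldman, B. Weiss, An amenable equivalence relation is generated by a single transformation, Ergodic Theory Dynam. Systems 1 (1981) 431--450.

\bibitem{CT} A. Connes, M. Takesaki, The flow of weights on factors of type III, T\^ohoku Math. J. 29 (1977) 473--575.

\bibitem{CW} A. Connes, E.J. Woods, Approximately transitive flows and ITPFI factors, Ergodic Theory Dynam. Systems 5 (1985) 203--236.

\bibitem{Di} L.E. Dickson, On finite algebras, Nachr. Ges. Wiss. G\"ottingen (1905) 358--393.

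\bibitem{Dye} H.A. Dye, On groups of measure preserving transformations I, Amer. J. Math. 81 (1959) 119--159.

\bibitem{Fima} P. Fima, On locally compact quantum groups whose algebras are factors, J. Funct. Anal. 244 (2007) 78--94; arXiv:math/0511085.

\bibitem{Haa} U. Haagerup, Connes' bicentralizer problem and uniqueness of the injective factor of type $\mathrm{III}_{1}$, Acta Math. 158 (1987) 95--148.

\bibitem{KS} J. Krajczok, P.M. So{\l}tan, Examples of compact quantum groups with $L^{\infty}(\mathbb{G})$ a factor, arXiv:2203.10976.

\bibitem{Kr} W. Krieger, On ergodic flows and the isomorphism of factors, Math. Ann. 223 (1976) 19--70.

\bibitem{KV1} J. Kustermans, S. Vaes, Locally compact quantum groups, Ann. Sci. \'Ecole Norm. Sup. 33 (2000) 837--934.

\bibitem{KV2} J. Kustermans, S. Vaes, Locally compact quantum groups in the von Neumann algebraic setting, Math. Scand. 92 (2003) 68--92.

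\bibitem{Ru} W. Rump, Braces, radical rings, and the quantum Yang--Baxter equation, J. Algebra 307 (2007) 153--170.

\bibitem{Sau} J.-L. Sauvageot, Sur le type du produit crois\'e d'une alg\`ebre de von Neumann par un groupe localement compact, Bull. Soc. Math. France 105 (1977) 349--368.

\bibitem{VV} S. Vaes, L. Vainerman, Extensions of locally compact quantum groups and the bicrossed product construction, Adv. Math. 175 (2003) 1--101.

\bibitem{Zi} R.J. Zimmer, Ergodic Theory and Semisimple Groups, Birkh\"auser, 1984.

\end{thebibliography}

\end{document}
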